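\documentclass{amsart}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fL}{\mathfrak L}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\spn}{\mathfrak{sp}_{2n}}
\newcommand{\be}{\mathbf e}
\newcommand{\hatF}{\widehat F}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rnk}{rnk}
\DeclareMathOperator{\sgn}{sgn}

\title{Filled Pyramids, Meanders and Frobenius Lie Poset Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

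\begin{document}

\begin{abstract}
Let $\fL$ be a solvable subalgebra of $\sln$ that contains a Cartan subalgebra, that is, the Lie poset algebra of a poset $P$ with $n$ elements. We attach to $P$ a bipartite graph, its meander, and prove that the index of $\fL$ is $b+c-1$, where $b$ is the cycle rank of the meander and $c$ is its number of components. Index formulas were previously known for posets of height at most two and for toral posets. We deduce the binary spectrum conjecture of Coll and Mayers: if $\fL$ is Frobenius, then its principal element has only the eigenvalues $0$ and $1$, with equal multiplicities. We also prove that every Frobenius Lie poset algebra in $\sln$ is rigid, we determine the contact ones, and we obtain the index and spectrum in type $C$. The proof places a two-column pyramid at each element of $P$ and fills all of these pyramids compatibly. The relations that no pyramid uses form the meander, and the filling supplies the injectivity needed to compute the rank of the Kirillov form.
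\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\fL$ be a finite-dimensional complex Lie algebra. Each $F\in\fL^*$ defines a skew-symmetric form $B_F(x,y)=F([x,y])$ on $\fL$, the Kirillov form, and the \emph{index} $\ind\fL$ is the least value of $\dim\ker B_F$. When the index is zero, $\fL$ is called \emph{Frobenius}. A non-degenerate $B_F$ then singles out the \emph{principal element} $\hatF\in\fL$, defined by $F([\hatF,x])=F(x)$ for all $x$. The eigenvalues of $\ad_{\hatF}$, with their multiplicities, do not depend on the choice of $F$ \cite{Ooms,GGprincipal}. They form the \emph{spectrum} of $\fL$.

Two families of subalgebras of $\sln$ containing the diagonal have been studied closely from this point of view. The first consists of the seaweed algebras. Dergachev and Kirillov \cite{DK} computed their index from a graph called the meander, and Gerstenhaber and Giaquinto \cite{GGprincipal} read the spectrum from the same graph. Giaquinto, Irving, Lauve and Mastnak \cite{GILM} recently proved that the spectrum of a Frobenius maximal parabolic is unimodal. Coll proved strict unimodality by other means \cite{CollStrict} and found parabolics with non-unimodal spectra \cite{CollNon}.

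The second family consists of the \emph{Lie poset algebras} of Coll and Gerstenhaber \cite{CG}. These are the subalgebras lying between the diagonal and the upper triangular matrices, and there is one, $\fL(P)$, for each naturally labeled poset $P$. Up to conjugacy they are all the solvable subalgebras of $\sln$ that contain a Cartan subalgebra. Much less is known about them. Coll and Mayers \cite{CMindex} found index formulas for posets of height at most two, where the height is one less than the size of a largest chain. In that range they classified the Frobenius algebras and showed that they are rigid. In \cite{CMtoral} they treated \emph{toral} posets, which are glued together from special building blocks. For both classes they found that a Frobenius algebra has a \emph{binary} spectrum, made up of equally many $0$'s and $1$'s, and they conjectured that this holds for every poset. Contact Lie poset algebras were classified in height at most two in \cite{CMRcontact}, and toral examples were added in \cite{MR}. For arbitrary posets, an index formula was known for the nilradical of $\fL(P)$ \cite{CMRnil}, but to our knowledge not for $\fL(P)$ itself.

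In Section~\ref{sec:pyramids} we define a graph $M(P)$ on the elements of $P$, which we call its meander. Our main result answers the questions above for all posets.

\begin{theorem}\label{thm:main}
Let $P$ be a poset with $n\geq2$ elements. Suppose $M(P)$ has $k$ edges and $c$ connected components, and let $b=k-n+c$ be its cycle rank.
\begin{enumerate}
\item The index of $\fL(P)$ is $b+c-1$. In particular, $\fL(P)$ is Frobenius if and only if $M(P)$ is a tree.
\item If $\fL(P)$ is Frobenius, then its spectrum is binary.
\item If $\fL(P)$ is Frobenius, then the order complex of $P$ is contractible and $H^2(\fL(P),\fL(P))=0$.
\item $\fL(P)$ is contact if and only if $M(P)$ is a forest with exactly two components.
\end{enumerate}
\end{theorem}

Our approach resembles that of \cite{GILM}. There, the principal grading is read from a rank function on the meander. A pyramid in the sense of Elashvili and Kac \cite{EK} is then filled so that its good element lies in the subalgebra, and the resulting injectivity is combined with the duality given by $B_F$. A poset algebra does not come with a meander, so we take the first two steps in the opposite order. We place a small pyramid at every element of $P$, and we fill these by one rule that keeps them from interfering with each other. The meander is what they leave unused. It turns out to contain the good element of every pyramid, which gives the injectivity, and to have only two ranks, which gives the spectrum.

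The paper is organized as follows. Section~\ref{sec:algebras} fixes notation. Section~\ref{sec:pyramids} constructs the pyramids and the meander. In Section~\ref{sec:injectivity} we prove the injectivity statement and derive an index formula, and in Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}. Section~\ref{sec:typeC} treats type $C$, and Section~\ref{sec:remarks} discusses the limits of the method.

\section{Lie Poset Algebras and Principal Elements}\label{sec:algebras}

\subsection{Lie poset algebras}
Throughout, $P$ is a set of $n$ integers with a strict partial order $\prec$ such that $p\prec q$ implies $p<q$. Every finite poset can be labeled in this way. A \emph{relation} is a pair $(p,q)$ with $p\prec q$. We index rows and columns of matrices by $P$, and write $\be_{p,q}$ for the matrix units and $\be_{p,q}^*$ for the coordinate functionals. Put
\[
\fn(P)=\operatorname{span}\{\be_{p,q}\mid p\prec q\}.
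\]
For any space $\fh$ of diagonal matrices, $\fL(P,\fh)=\fh\oplus\fn(P)$ is a Lie algebra. The \emph{Lie poset algebra} $\fL(P)$ is the case in which $\fh$ consists of all diagonal matrices of trace zero.

\subsection{Principal elements of binary gradings}
The duality that we need is the following special case of \cite[Section~2.3]{GILM}.

\begin{lemma}\label{lem:duality}
Let $H\in\fL$, and suppose $\fL=\fL_0\oplus\fL_1$, where $\ad_H$ acts on $\fL_i$ as the scalar $i$. Suppose $F$ vanishes on $\fL_0$ and $B_F$ is non-degenerate. Then $\hatF=H$ and $\dim\fL_0=\dim\fL_1$.
\end{lemma}

\begin{proof}
The identity $F([H,x])=F(x)$ holds on both summands. Since $[\fL_0,\fL_0]\subseteq\fL_0$ and $[\fL_1,\fL_1]=0$, both summands are isotropic, so $B_F$ makes them dual to each other.
\end{proof}

Gradings of this kind, given by splitting $P$ into an order ideal and its complement, were used for toral posets in \cite{CMtoral}. Our task is to find the right splitting in general and to show that some non-degenerate $F$ is compatible with it.

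\section{Filled Pyramids and the Meander of a Poset}\label{sec:pyramids}

\subsection{The pyramid at an element}
For $p\in P$, let $d(p)$ and $u(p)$ be the numbers of elements strictly below and strictly above $p$, and put
\[
m(p)=\min\{d(p),u(p)\}.
\]
List the elements below $p$ in increasing order of their labels, and those above $p$ in decreasing order:
\[
p^-_1<p^-_2<\dots<p^-_{d(p)}\qquad\text{and}\qquad p^+_1>p^+_2>\dots>p^+_{u(p)}.
\]
The \emph{pyramid at $p$}, denoted $\Pi_p$, has two columns. Its left column is filled from the bottom up with $p^-_1,p^-_2,\dots$, and its right column with $p^+_1,p^+_2,\dots$. It has $m(p)$ complete rows. In the language of \cite{EK,GILM}, its good element is $\sum_{j\leq m(p)}\be_{p^-_j,p^+_j}$.

We say that $p$ \emph{claims} the $2m(p)$ relations that join it to the entries of the complete rows:
\[
(p^-_j,p)\quad\text{and}\quad(p,p^+_j),\qquad 1\leq j\leq m(p).
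\]
The \emph{meander} $M(P)$ is the directed graph with vertex set $P$ whose edges are the relations that no element claims. Components and cycles refer to the underlying undirected graph. Unlike the meander of a seaweed, $M(P)$ may have vertices of degree greater than two.

\begin{example}\label{ex:running}
Let $P=\{1,\dots,6\}$ have cover relations $1\prec2$, $2\prec3\prec5$ and $2\prec4\prec6$. It has eleven relations, and the pyramids with a complete row are
\[
\Pi_2=\begin{array}{cc}&3\\&4\\&5\\1&6\end{array}\qquad\qquad
\Pi_3=\begin{array}{cc}2&\\1&5\end{array}\qquad\qquad
\Pi_4=\begin{array}{cc}2&\\1&6\end{array}\ .
\]
The claimed relations are $(1,2),(2,6)$; $(1,3),(3,5)$; and $(1,4),(4,6)$. The meander is the tree with edges $(1,5)$, $(1,6)$, $(2,3)$, $(2,4)$, $(2,5)$.
\end{example}

\begin{example}
If $P$ is the chain $1\prec\dots\prec n$, the edges are the pairs $(i,n+1-i)$ with $i\leq n/2$. This is the Dergachev--Kirillov meander of the Borel subalgebra. If $P$ is the lattice of subsets of a three-element set, then $M(P)$ is the disjoint union of an edge and a hexagon, and Theorem~\ref{thm:main} gives $\ind\fL(P)=2$.
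\end{example}

\subsection{The fillings are compatible}
For a relation $(p,q)$, let $\alpha(p,q)$ be the row of $q$ in $\Pi_p$, and let $\beta(p,q)$ be the row of $p$ in $\Pi_q$. Thus $p$ claims $(p,q)$ exactly when $\alpha(p,q)\leq m(p)$, and $q$ claims it exactly when $\beta(p,q)\leq m(q)$. Every element above $q$ is also above $p$ and has a larger label than $q$, so it comes before $q$ in the right column of $\Pi_p$. Together with the dual statement, this gives
\begin{equation}\label{eq:rows}
\alpha(p,q)>u(q)\qquad\text{and}\qquad\beta(p,q)>d(p).
\end{equation}

\begin{lemma}\label{lem:compatible}
The claims have the following properties.
\begin{enumerate}
\item If $p$ claims $(p,q)$, then $m(q)<m(p)$. If $q$ claims $(p,q)$, then $m(p)<m(q)$. In particular, no relation is claimed twice.
\item For $1\leq j\leq m(p)$, the complete row $(p^-_j,p^+_j)$ of $\Pi_p$ is an edge of $M(P)$.
\item If $(p,q)$ is an edge of $M(P)$, then $d(p)<u(p)$ and $d(q)>u(q)$.
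\end{enumerate}
\end{lemma}

\begin{proof}
For Part (1), if $p$ claims $(p,q)$, then \eqref{eq:rows} gives $m(q)\leq u(q)<\alpha(p,q)\leq m(p)$. If $q$ claims it, then $m(p)\leq d(p)<\beta(p,q)\leq m(q)$.

For Part (2), put $r=p^-_j$ and $q=p^+_j$, so that $r\prec p\prec q$. By \eqref{eq:rows}, $d(r)<\beta(r,p)=j$. The elements $p^+_1,\dots,p^+_j$ all lie above $r$, so $\alpha(r,q)\geq j>m(r)$. Hence $r$ does not claim $(r,q)$. In the same way $u(q)<\alpha(p,q)=j\leq\beta(r,q)$, so $q$ does not claim it either.

For Part (3), we have $m(p)<\alpha(p,q)\leq u(p)$, which forces $d(p)<u(p)$. The statement about $q$ is dual.
\end{proof}

Part (2) says that the good element of every pyramid is supported on the meander. By Part (1), the number of edges of $M(P)$ is
\begin{equation}\label{eq:edges}
k=\dim\fn(P)-2\sum_{p\in P}m(p).
\end{equation}

\subsection{The ranked meander}
Call $p$ \emph{low} if $d(p)<u(p)$, or if $d(p)=u(p)$ and $p<0$. Call it \emph{high} otherwise. The rule for ties matters only in Section~\ref{sec:typeC}. Note that $m(p)=d(p)$ for low $p$ and $m(p)=u(p)$ for high $p$. If $r\prec p$, then $d(r)<d(p)$ and $u(r)>u(p)$. So everything below a low element is low, and everything above a high element is high.

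Put $\rnk(p)=1$ if $p$ is low and $\rnk(p)=0$ if $p$ is high. By Lemma~\ref{lem:compatible}(3), the rank drops by one along every edge of $M(P)$. Let $H$ be the diagonal matrix with entries $\rnk(p)$, minus the scalar matrix that makes its trace zero. Then
\[
[H,\be_{p,q}]=(\rnk(p)-\rnk(q))\,\be_{p,q},
\]
so $\fL(P,\fh)=\fL_0\oplus\fL_1$, where $\ad_H$ acts on $\fL_i$ as the scalar $i$. The space $\fL_1$ is spanned by the $\be_{p,q}$ with $p\prec q$, $p$ low and $q$ high. It is an abelian ideal.

For $1\leq j\leq m(p)$, define
\[
(x_{p,j},\,y_{p,j})=
\begin{cases}
(\be_{p^-_j,p},\ \be_{p,p^+_j})&\text{if $p$ is low,}\\[.5ex]
(\be_{p,p^+_j},\ \be_{p^-_j,p})&\text{if $p$ is high.}
\end{cases}
\]
Let $N$ be the span of the $x_{p,j}$, let $W$ be the span of the $y_{p,j}$, and let $Z$ be the span of the $\be_{p,q}$ with $(p,q)$ an edge of $M(P)$.

\begin{lemma}\label{lem:decomposition}
We have $\fL_0=\fh\oplus N$ and $\fL_1=W\oplus Z$. The $x_{p,j}$ form a basis of the subalgebra $N=\fL_0\cap\fn(P)$, and the $y_{p,j}$ form a basis of $W$.
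\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compatible}(1), the $x_{p,j}$, the $y_{p,j}$ and the edges list each matrix unit of $\fn(P)$ exactly once. Each $x_{p,j}$ joins two elements of equal rank, so it lies in $\fL_0$. Each edge lies in $\fL_1$. Finally, Parts (2) and (3) of Lemma~\ref{lem:compatible} show that $p^-_j$ is low and $p^+_j$ is high for $j\leq m(p)$. Hence each $y_{p,j}$ lies in $\fL_1$.
\end{proof}

\section{Injectivity and the Index}\label{sec:injectivity}

\subsection{The pairing between $N$ and $W$}
For $F\in\fL(P,\fh)^*$ and $p\in P$, consider the minor attached to the complete rows of $\Pi_p$,
\[
\delta_p(F)=\det\Bigl(F\bigl(\be_{p^-_i,p^+_j}\bigr)\Bigr)_{1\leq i,j\leq m(p)},
\]
with $\delta_p(F)=1$ when $m(p)=0$.

\begin{proposition}\label{prop:triangular}
In the bases of Lemma~\ref{lem:decomposition}, the pairing $B_F\colon N\times W\to\mathbb C$ has determinant $\pm\prod_{p\in P}\delta_p(F)$.
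\end{proposition}

\begin{proof}
We compute the row of $x_{p,i}$. Let $y=\be_{s,t}$ be a basis vector of $W$, so $s$ is low, $t$ is high, and $(s,t)$ is claimed by exactly one of its ends.

Suppose $p$ is low. Then $p^-_i\neq t$, so $[x_{p,i},y]$ vanishes unless $s=p$, in which case it equals $\be_{p^-_i,t}$. If $p$ claims $(p,t)$, then $y=y_{p,j}$ for some $j$, and the entry is $F(\be_{p^-_i,p^+_j})$. Otherwise $y=y_{t,j}$ for some $j$, and $m(p)<m(t)$ by Lemma~\ref{lem:compatible}(1).

Suppose $p$ is high. Then $p^+_i\neq s$, so $[x_{p,i},y]$ vanishes unless $t=p$, in which case it equals $-\be_{s,p^+_i}$. If $p$ claims $(s,p)$, then $y=y_{p,j}$ for some $j$, and the entry is $-F(\be_{p^-_j,p^+_i})$. Otherwise $y=y_{s,j}$ for some $j$, and $m(p)<m(s)$.

Thus $B_F(x_{p,i},y_{q,j})=0$ unless $q=p$ or $m(p)<m(q)$. If we order $P$ so that $m$ is weakly increasing, the matrix is block triangular, and the diagonal block at $p$ has determinant $\pm\delta_p(F)$.
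\end{proof}

Choose a sign $\epsilon_{p,q}=\pm1$ for each edge of $M(P)$, and for $\tau\in\mathbb C$ put
\[
F_\tau=\sum_{(p,q)\text{ an edge}}\epsilon_{p,q}\,\tau^{(p+q)^2}\,\be^*_{p,q}.
\]
This functional vanishes on $\fL_0$ and on $W$.

\begin{corollary}\label{cor:perfect}
For every choice of signs, the pairing $B_{F_\tau}\colon N\times W\to\mathbb C$ is perfect for all but finitely many $\tau$.
\end{corollary}

\begin{proof}
In the expansion of $\delta_p(F_\tau)$, a permutation $\pi$ contributes either $0$ or $\pm\tau^{w(\pi)}$, where
\[
w(\pi)=\sum_{i=1}^{m(p)}\bigl(p^-_i+p^+_{\pi(i)}\bigr)^2.
\]
The identity makes a nonzero contribution, by Lemma~\ref{lem:compatible}(2). The $p^-_i$ strictly increase and the $p^+_i$ strictly decrease, so by the rearrangement inequality the identity is the only minimizer of $w$. Hence $\delta_p(F_\tau)$ is a nonzero polynomial in $\tau$, and Proposition~\ref{prop:triangular} applies.
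\end{proof}

In particular, the coadjoint map $x\mapsto B_{F_\tau}(x,\cdot)$ is injective on $N$. This plays the role that the injectivity of $\ad_e$ plays in \cite{GILM}.

\subsection{From the pairing to the index}
The next statement is a form of Ra\"is's formula for semidirect products \cite{Rais}. We give a direct proof, in enough generality to cover type $C$ as well. Let $\fL=\fh\oplus N\oplus W\oplus Z$ be any Lie algebra of matrices with the following properties.
\begin{enumerate}
\item[(a)] The space $\fh$ consists of diagonal matrices, $[\fh,W]\subseteq W$, and $Z$ has a basis $z_1,\dots,z_k$ of $\fh$-weight vectors, with weights $\gamma_1,\dots,\gamma_k\in\fh^*$.
\item[(b)] The space $N$ is a subalgebra of strictly upper triangular matrices, and $W\oplus Z$ is an abelian ideal.
\item[(c)] For some $F$ vanishing on $W$, the pairing $B_F\colon N\times W\to\mathbb C$ is perfect.
\end{enumerate}
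Call $F\in\fL^*$ \emph{normal} if it is as in (c) and $F(z_i)\neq0$ for all $i$. By (b), normality depends only on the restriction of $F$ to $W\oplus Z$. By (c), the normal functionals form a nonempty Zariski open subset of the annihilator $W^\perp$. Let $\rho$ be the dimension of the span of the $\gamma_i$, and let $\fs\subseteq\fh$ be their common kernel.

\begin{proposition}\label{prop:index}
Under these hypotheses, every normal $F$ satisfies
\[
\dim\ker B_F=\ind\fL=\dim\fh+k-2\rho.
\]
Moreover, the functionals $F\circ\exp(\ad_x)$, with $F$ normal and $x\in N$, contain a nonempty Zariski open subset of $\fL^*$.
\end{proposition}

\begin{proof}
Let $F$ be normal, and put $r=\dim N+\rho$. We first show that $B_F$ has rank $2r$.

The subspace $\fs\oplus W\oplus Z$ has codimension $r$. It is isotropic, because $\fs$ and $W\oplus Z$ are abelian, $[\fs,Z]=0$, and $F([\fs,W])\subseteq F(W)=0$. Hence the rank is at most $2r$.

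Now suppose that $h+x$, with $h\in\fh$ and $x\in N$, is orthogonal to $W\oplus Z$. Since $B_F(h,W)=0$, we get $B_F(x,W)=0$, and so $x=0$. Then $\gamma_i(h)F(z_i)=0$ for all $i$, so $h\in\fs$. The pairing between $\fh\oplus N$ and $W\oplus Z$ therefore has rank $r$. Since $W\oplus Z$ is isotropic, $B_F$ has a matrix of the form $\bigl(\begin{smallmatrix}*&K\\-K^{T}&0\end{smallmatrix}\bigr)$ with $K$ of rank $r$. Its rank is thus at least $2r$. As $\dim W=\dim N$, we obtain
\[
\dim\ker B_F=\dim\fL-2r=\dim\fh+k-2\rho.
\]

Next consider the polynomial map
\[
N\times W^\perp\longrightarrow\fL^*,\qquad(x,F)\longmapsto F\circ\exp(\ad_x).
\]
For normal $F$, its differential at $(0,F)$ sends $(x,F')$ to $B_F(x,\cdot)+F'$. This is surjective, since $B_F(x,\cdot)$ can have any prescribed restriction to $W$. So the map is dominant, even when $F$ is restricted to the open set of normal functionals. This proves the last assertion.

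Finally, $\exp(\ad_x)$ is an automorphism of $\fL$, so the Kirillov form has rank $2r$ on a nonempty open subset of $\fL^*$. The maximal rank is also attained on a nonempty open subset, and the two subsets meet.
\end{proof}

Lemma~\ref{lem:decomposition} and Corollary~\ref{cor:perfect} verify (a)--(c) for $\fL(P,\fh)$, with the edges of $M(P)$ as the basis of $Z$. This proves the following.

\begin{theorem}\label{thm:general}
Let $\fh$ be any space of diagonal matrices. Let $k$ be the number of edges of $M(P)$, and let $\rho$ be the rank of the functionals $h\mapsto h_{p,p}-h_{q,q}$ on $\fh$, where $(p,q)$ runs over the edges. Then
\[
\ind\fL(P,\fh)=\dim\fh+k-2\rho.
\]
\end{theorem}

\begin{remark}
For $\fh=0$, Theorem~\ref{thm:general} and \eqref{eq:edges} give $\ind\fn(P)=\dim\fn(P)-2\sum_pm(p)$. This is the formula of Coll, Mayers and Russoniello \cite{CMRnil}, where the numbers $m(p)$ already appear. That formula gives the number of edges of the meander, whereas the index of $\fL(P)$ also depends on how they connect the vertices.
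\end{remark}

\section{Proof of Main Result}\label{sec:proof}

In this section $\fL=\fL(P)$, so $\fh$ is the space of diagonal matrices of trace zero, and $H\in\fh$.

\subsection{The index and the spectrum}
The space $\fs$ consists of the elements of $\fh$ that are constant on each component of $M(P)$. Hence $\dim\fs=c-1$ and $\rho=n-c$. Theorem~\ref{thm:general} gives
\[
\ind\fL=(n-1)+k-2(n-c)=b+c-1.
\]
Since $b\geq0$ and $c\geq1$, this vanishes exactly when $M(P)$ is a tree. This proves Part (1) of Theorem~\ref{thm:main}. It also shows that $b$ and $c$ do not depend on the labeling of $P$, because $b-c=k-n$ is determined by \eqref{eq:edges}.

The next result is a more precise form of Part (2).

\begin{corollary}\label{cor:binary}
Suppose $\fL(P)$ is Frobenius, and let $F$ be the sum of the $\be^*_{p,q}$ over the edges of $M(P)$. Then $B_F$ is non-degenerate and $\hatF=H$. The eigenvalues of $\ad_{\hatF}$ are $0$ and $1$, each with multiplicity $n-1+\sum_pm(p)$.
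\end{corollary}

\begin{proof}
Choose $\tau\neq0$ as in Corollary~\ref{cor:perfect}. Then $F_\tau$ is normal, so $B_{F_\tau}$ is non-degenerate by Proposition~\ref{prop:index}. Because $M(P)$ is a tree, conjugation by a suitable invertible diagonal matrix rescales the coefficient of every edge to $1$. This automorphism of $\fL$ carries $F_\tau$ to $F$, so $B_F$ is non-degenerate. Now $F$ vanishes on $\fL_0=\fh\oplus N$, and Lemma~\ref{lem:duality} completes the proof.
\end{proof}

In Example~\ref{ex:running}, the low elements are $1$ and $2$. The algebra has dimension $16$, its principal element is $\frac13\operatorname{diag}(2,2,-1,-1,-1,-1)$, and each eigenvalue has multiplicity $8$.

\subsection{Contractibility and rigidity}
Let $\Sigma(P)$ be the order complex of $P$, whose faces are the chains. We use the nerve theorem \cite[Theorem~10.6]{Bjorner}: if a finite simplicial complex is covered by subcomplexes whose nonempty intersections are all contractible, then it is homotopy equivalent to the nerve of the cover.

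\begin{proposition}\label{prop:contractible}
If $P$ is connected, $n\geq2$ and $M(P)$ is a forest, then $\Sigma(P)$ is contractible.
\end{proposition}

\begin{proof}
Let $X$ be the graph on the minimal and maximal elements of $P$ whose edges are the relations between them. Such an element $p$ has $m(p)=0$ and claims nothing. Hence $X$ is a subgraph of $M(P)$, and so it is a forest.

For $p\in P$, the minimal elements $r\preceq p$ and the maximal elements $q\succeq p$ span a connected subgraph $X_p$ of $X$. These subgraphs contain all vertices of $X$, and $X_p$ meets $X_{p'}$ whenever $p$ and $p'$ are comparable. Since $P$ is connected, $X$ is connected. Thus $X$ is a tree.

Cover $\Sigma(P)$ by the cones $\Sigma(\{p\mid p\succeq r\})$, and cover $X$ by the closed stars of the vertices $r$, where $r$ runs over the minimal elements. Let $R$ be a set of at least two minimal elements. If $R$ has no upper bound, then the corresponding intersection is empty in both covers. Otherwise exactly one maximal element $q$ lies above all of $R$, because two such elements would give a $4$-cycle in $X$. The intersection is then a cone with apex $q$ in the first cover, and the vertex $q$ in the second. So the two covers have the same nerve, and $\Sigma(P)\simeq X$.
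\end{proof}

\begin{theorem}[Coll--Gerstenhaber \cite{CG}; see also \cite{CMindex}]\label{thm:CG}
Let $\fL=\fL(P)$ have center $\mathfrak c$. Then
\[
H^2(\fL,\fL)\cong\bigl(\textstyle\bigwedge^2\fh^*\otimes\mathfrak c\bigr)\oplus\bigl(\fh^*\otimes H^1(\Sigma(P),\mathbb C)\bigr)\oplus H^2(\Sigma(P),\mathbb C).
\]
\end{theorem}

If $\fL$ is Frobenius, then $M(P)$ is a tree. So $P$ is connected, and $\Sigma(P)$ is contractible by Proposition~\ref{prop:contractible}. The center lies in the kernel of every Kirillov form, so it is zero. Theorem~\ref{thm:CG} now gives Part (3) of Theorem~\ref{thm:main}.

\subsection{Contact algebras}
A Lie algebra of dimension $2\ell+1$ is \emph{contact} if $F\wedge(B_F)^{\wedge\ell}\neq0$ for some $F$. Equivalently, $\ker B_F$ is a line on which $F$ does not vanish. Such contact forms make up a Zariski open set that is stable under automorphisms. A contact algebra has index one, so by Part (1) we need only consider $(b,c)=(0,2)$ and $(b,c)=(1,1)$.

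Suppose $(b,c)=(0,2)$, and let $s$ span the line $\fs$. Normality does not depend on the values of $F$ on $\fh\oplus N$, so we may choose a normal $F$ with $F(N)=0$ and $F(s)\neq0$. We have $[s,\fL]\subseteq N\oplus W$, and $F$ vanishes there. Hence $s$ spans $\ker B_F$, and $\fL$ is contact.

Suppose $(b,c)=(1,1)$. If $\fL$ were contact, then by the last assertion of Proposition~\ref{prop:index} some normal $F$ would be a contact form. But
\[
\dim\fL_1-\dim\fL_0=k-(n-1)=1,
\]
so some nonzero $z\in\fL_1$ is orthogonal to $\fL_0$. Since $\fL_1$ is abelian, $z$ lies in $\ker B_F$. Then $F(z)=F([H,z])=B_F(H,z)=0$, a contradiction. This proves Part (4) and completes the proof of Theorem~\ref{thm:main}.

\section{Lie Poset Algebras of Type $C$}\label{sec:typeC}

In this section $P=\{\pm1,\dots,\pm n\}$ has $2n$ elements, and we assume that $p\prec q$ if and only if $-q\prec-p$. The involutive automorphism
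\[
\sigma(\be_{p,q})=-\sgn(p)\sgn(q)\,\be_{-q,-p}
\]
of $\mathfrak{gl}_{2n}$ has fixed algebra $\spn$. It preserves $\fL(P,\mathfrak d)$, where $\mathfrak d$ is the space of all diagonal matrices. The \emph{type $C$ Lie poset algebra} is $\fL^C(P)=\fL(P,\mathfrak d)^\sigma$. These algebras were introduced in \cite{CMRbcd}, where the index and spectrum were studied for posets of restricted height.

Our filling rule respects the symmetry, since $(-p)^-_j=-p^+_j$. It follows that $(p,q)$ is an edge of $M(P)$ if and only if $(-q,-p)$ is. Our rule for ties ensures that $p$ is low if and only if $-p$ is high. Define the \emph{folded meander} $M^C(P)$ on the $n$ low elements by joining $p$ and $p'$ whenever $(p,-p')$ is an edge of $M(P)$. Loops are allowed, and they count as odd cycles.

\begin{theorem}\label{thm:typeC}
Suppose $M^C(P)$ has $k$ edges and $c_0$ bipartite components. Then
\[
\ind\fL^C(P)=k-n+2c_0.
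\]
The algebra is Frobenius if and only if each component of $M^C(P)$ contains exactly one cycle, and that cycle is odd. In this case its spectrum is binary.
\end{theorem}

\begin{proof}
The involution $\sigma$ preserves each of $\mathfrak d$, $N$, $W$ and $Z$, so
\[
\fL^C(P)=\mathfrak d^\sigma\oplus N^\sigma\oplus W^\sigma\oplus Z^\sigma.
\]
We check the hypotheses of Proposition~\ref{prop:index}. Condition (b) is inherited from $\fL(P,\mathfrak d)$. For (a), an element $h\in\mathfrak d^\sigma$ is freely determined by its entries $h_p$ at the low elements. The space $Z^\sigma$ has one basis vector $\be_{p,-p'}+\sigma(\be_{p,-p'})$ for each edge $\{p,p'\}$ of $M^C(P)$, and its weight is $h_p+h_{p'}$.

For (c), note that the exponent $(p+q)^2$ is unchanged when $(p,q)$ is replaced by $(-q,-p)$. Note also that $\sigma$ fixes $\be_{p,-p}$. So we can choose the signs to make $F_\tau\circ\sigma=F_\tau$. The two eigenspaces of $\sigma$ are then orthogonal under $B_{F_\tau}$. Hence the perfect pairing of Corollary~\ref{cor:perfect} restricts to a perfect pairing between $N^\sigma$ and $W^\sigma$.

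The equations $h_p+h_{p'}=0$ have a line of solutions on each bipartite component, and only the zero solution on every other component. Thus $\rho=n-c_0$, and Proposition~\ref{prop:index} gives the formula.

The index equals $(n-\rho)+(k-\rho)$, so it vanishes exactly when $c_0=0$ and $k=n$. A non-bipartite component has at least as many edges as vertices, so this is the stated condition on cycles. Finally, $H$ has entries $\pm\frac12$ and lies in $\mathfrak d^\sigma$. In the Frobenius case, Lemma~\ref{lem:duality} applies to $H$ and the restriction of a suitable $F_\tau$, which is normal.
\end{proof}

\section{Further Remarks}\label{sec:remarks}

We close with one more consequence of the construction and two limits on its scope.

\emph{On abelian subalgebras.} An abelian subalgebra of $\fn(P)$ is isotropic for every Kirillov form, so its dimension is at most
\[
\tfrac12\bigl(\dim\fn(P)+\ind\fn(P)\bigr)=\dim\fn(P)-\sum_pm(p).
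\]
The ideal $\fL_1$ attains this bound. For a chain, this is Schur's bound $\lfloor n^2/4\rfloor$.

\emph{On solvability.} Parts (2) and (3) of Theorem~\ref{thm:main} depend on $P$ being a partial order and not merely a preorder. Frobenius parabolics can have many eigenvalues \cite{GILM}. For the topology, take the preorder on $\{1,\dots,5\}$ in which $1$ and $2$ are equivalent and $1,2,3$ all lie below $4$ and $5$. The corresponding subalgebra of $\mathfrak{sl}_5$ is the sum of a Levi factor and an abelian ideal, both of dimension $6$. The functional $\be^*_{1,4}+\be^*_{2,5}+\be^*_{3,4}+\be^*_{3,5}$ pairs them perfectly, so the algebra is Frobenius. Yet the order complex of the quotient poset is a circle.

\emph{Beyond types $A$ and $C$.} We do not obtain an index formula in types $B$ and $D$. There the entries $F(\be_{p,-p})$ must vanish, and the proof of Corollary~\ref{cor:perfect} breaks down. The spectrum need not be binary either. The Borel subalgebra of $\mathfrak{so}_7$ has a Frobenius functional supported on Kostant's cascade $\varepsilon_1+\varepsilon_2$, $\varepsilon_1-\varepsilon_2$, $\varepsilon_3$. Its principal element takes the value $1$ on these three roots, and hence the value $2$ on $\varepsilon_1+\varepsilon_3$. A meander for the orthogonal types would need more than two ranks.

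\end{document}
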